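\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}
\newcommand \be {\begin{equation}}
\newcommand \ee {\end{equation}}
\newcommand \RR {\mathbb{R}}
\newcommand \eps {\epsilon}
\newcommand \del {\partial}
\newcommand \lam {\lambda}
\newcommand \Lam {\Lambda}
\newcommand \lh {\hat\lambda}
\newcommand \Scal {{\mathcal S}}
\newcommand \sgn {\operatorname{sgn}}

\begin{document}
\title[The cubic threshold for kinetic relations]
{Which kinetic relations are well-posed?\\ The cubic threshold for nonconservative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berthon, Coquel, and LeFloch solved the Riemann problem for nonconservative hyperbolic systems whose shocks obey a kinetic relation. We study the initial value problem for general data of small total variation. We prove that a regular kinetic function generates an $L^1$ Lipschitz semigroup if and only if it vanishes to third order in the shock strength. In that case the admissible solution exists globally and is unique. Below the cubic order, uniqueness itself can fail: we construct a continuum of admissible solutions with the same small initial data for a genuinely nonlinear $2\times2$ system with a strictly convex entropy and an arbitrarily small quadratic kinetic function. The kinetic function of the multi-pressure Navier-Stokes system is cubic for all smooth viscosity laws, so the corresponding inviscid problem is well-posed.
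\end{abstract}
\maketitle

\section{Introduction}

Models of complex fluids often lead to hyperbolic systems
\be\label{sys}
\del_t u + A(u)\,\del_x u=0,\qquad u=u(t,x)\in\RR^N,
\ee
whose shock waves are not determined by the equations alone. Dal~Maso, LeFloch, and Murat \cite{DLM} supplied the missing information through a family of paths. Berthon, Coquel, and LeFloch \cite{BCL} proposed instead a \emph{kinetic relation}, which prescribes by how much each shock violates the Rankine-Hugoniot relations of a formally equivalent conservative system. Their main theorem \cite[Theorem 3.2]{BCL} solves the Riemann problem for genuinely nonlinear systems when, roughly speaking, this defect is quadratic in the shock strength. It leaves open whether a kinetic relation determines the evolution of general data.

For nonconservative systems with data of small total variation, the following is known. LeFloch and Liu \cite{LL} proved existence for general families of paths. Baiti, LeFloch, and Piccoli \cite{BLP} proved uniqueness for general jump relations, \emph{assuming} that a Lipschitz semigroup exists. Bianchini and Bressan \cite{BB} constructed such a semigroup for every strictly hyperbolic matrix $A$, for the particular jump relation selected by the identity viscosity. Colombo, Guerra, and Holle \cite{CGH} treated products generated by a prescribed geometry. For conservation laws, $L^1$ stability is classical \cite{B,BLY,HL}, and uniqueness holds without additional regularity conditions \cite{BG,BDL}. The non-unique continuous solutions of Chen, Vasseur, and Yu \cite{CVY} lie outside the class of small total variation.

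The results of this paper are as follows.

First, we characterize the regular kinetic functions that generate a Lipschitz semigroup: for every system, they are exactly the cubic ones (Theorem~\ref{main}). For these we prove global existence, uniqueness, and stability. The matrix $A$ need not be a Jacobian, and linearly degenerate fields of any constant multiplicity are allowed. The sufficiency part adapts the functional of Bressan, Liu, and Yang \cite{BLY} and the uniqueness argument of Bressan and De Lellis \cite{BDL}. The role of conservation is taken over by a symmetric extension of the shock curves.

Second, we show that the hypotheses of \cite{BCL} do not imply uniqueness for general data (Theorem~\ref{counter}). In an explicit $2\times2$ system with a kinetic function of order $p$, Lipschitz dependence fails for all $2\le p<3$, and uniqueness fails for $2\le p<1+\sqrt2$. The mechanism is that a weak shock which alternately absorbs rarefactions and shocks amplifies any error in its position. A second wave family can drive infinitely many such cycles near $t=0$. To our knowledge, neither this example nor the necessity of the cubic order has appeared before.

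Third, we obtain well-posedness for the multi-pressure model of \cite{BCL} (Theorem~\ref{multi}). Its Riemann problem and Hugoniot curves were studied in \cite{CC,DS}.

These results have three limitations. The characterization concerns kinetic functions of class $C^3$ whose components all vanish to second order, while \cite{BCL} allows Lipschitz functions. We do not decide uniqueness for the fractional orders $1+\sqrt2\le p<3$. We also make no claim on the convergence of viscous approximations.

\section{Two nonconservative models}\label{models}

The multi-pressure Navier-Stokes system reads
\be\label{NS}
\aligned
\del_t\rho+\del_x(\rho v)&=0,\\
\del_t(\rho v)+\del_x(\rho v^2+P)&=\eps\,\del_x(\mu\,\del_xv),\\
\del_t(\rho e_i)+\del_x(\rho e_iv)+p_i\,\del_xv&=\eps\,\mu_i(\del_xv)^2,\qquad 1\le i\le K.
\endaligned
\ee
Here $\tau=1/\rho$, $T_i\,ds_i=de_i+p_i\,d\tau$, $P=\sum p_i(\tau,s_i)$, and $\mu=\sum\mu_i$. For $\eps=0$, smooth solutions conserve $\rho,\rho v,\rho s_1,\dots,\rho s_K$. Shocks produce each $\rho s_i$ at a rate that depends on the viscosities, and these rates form the kinetic function. We return to this model in Section~\ref{secMP}.

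Our second model is a pair of Burgers equations for $u=(v,w)$ near the origin,
\be\label{pair}
\del_tv+\del_x(v^2/2)=0,\qquad \del_tw+\del_x(w+w^2/2)=0,
\ee
coupled only through their shocks. Fix $p\in[2,3)$ and $\kappa\in(0,1/8]$, and set $\chi_\pm(a)=a/2\pm\kappa a^{p-1}$. The shocks, with speed $\Lam$, are
\be\label{pairshocks}
\aligned
&\text{1-shocks:}&& v_--v_+=a>0,\quad w_-=w_+,&&\Lam=v_--\chi_-(a)=v_++\chi_+(a),\\
&\text{2-shocks:}&& w_--w_+=\beta>0,\quad v_--v_+=\kappa\beta^p,&&\Lam=1+w_--\beta/2.
\endaligned
\ee
They satisfy Lax's inequalities and conserve $w$. With $\bar v=(v_-+v_+)/2$, the defect $\phi=-\Lam[v]+[v^2/2]$ equals $\kappa a^p$ for a 1-shock and $\kappa\beta^p(\Lam-\bar v)$ for a 2-shock.

The variable $z=\Lam-\lam_j(u_-)$ equals $-\chi_-(a)$ and $-\beta/2$, respectively. Hence \eqref{pairshocks} is a kinetic relation with kinetic function $(\phi,0)$, where $\phi=O(\kappa|z|^p)$ and $\del_z\phi=O(\kappa|z|^{p-1})$. For $p=2$ this function is a polynomial. Extended by zero to $z>0$, it satisfies the hypotheses of \cite[Theorem 3.2]{BCL}, with a constant that tends to zero with $\kappa$.

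The Riemann problem is uniquely solvable: the jump in $w$ determines the 2-wave, and the remaining jump in $v$ determines the 1-wave. Moreover, every shock dissipates the strictly convex entropy $(v^2+w^2)/2-v$, whose production rate is
$$
(\bar v-1)\,\phi+([v]^3+[w]^3)/12<0 .
$$

\section{Kinetic relations and the initial value problem}

All states lie in a small neighborhood of $0\in\RR^N$. We assume that $A$ is smooth and diagonalizable, with real eigenvalues $\lam_1<\dots<\lam_n$ of constant multiplicities. Each field is of one of the following two types.
\begin{itemize}
\item \emph{Genuinely nonlinear:} $\lam_j$ is simple, with eigenvectors normalized by $\nabla\lam_j\cdot r_j=l_j\cdot r_j=1$. We denote by $R_j(\sigma,u)$ the flow of $r_j$, so that $\lam_j(R_j(\sigma,u))=\lam_j(u)+\sigma$.
\item \emph{Linearly degenerate:} the eigenspaces are tangent to a foliation, and $\lam_j$ is constant on its leaves. In a fixed chart flattening the foliation, let $H_j(\sigma,u)$ be the translation of $u$ along its leaf by the vector $\sigma$. We set $\Lam_j(\sigma,u)=\lam_j(u)$.
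\end{itemize}
We fix $\lh$ with $|\lam_j|<\lh-2$ for all $j$. We write $\|\cdot\|$ for the norm of $L^1(\RR)$, and set
$$
X_\delta=\{u:\RR\to\RR^N \,:\, \sup|u|+TV(u)\le\delta\},\qquad
\bar A(u_-,u_+)=\int_0^1A(u_-+s(u_+-u_-))\,ds .
$$

\begin{definition}
A \emph{regular kinetic function} assigns to each genuinely nonlinear field a $C^3$ map $\Phi_j(u,z)\in\RR^N$ such that
\be\label{kin0}
\Phi_j(u,z)=z^2\Psi_j(u)+O(z^3),\qquad l_j(0)\cdot\Psi_j(0)>-1/2 .
\ee
It is \emph{cubic} if every $\Psi_j$ vanishes identically near $0$. An \emph{admissible discontinuity} $(u_-,u_+,\Lam)$ is either a contact $u_+=H_j(\sigma,u_-)$, $\Lam=\lam_j(u_-)$, of a linearly degenerate field, or a shock of a genuinely nonlinear field satisfying
\be\label{kin}
(\bar A(u_-,u_+)-\Lam)(u_+-u_-)=\Phi_j(u_-,\Lam-\lam_j(u_-)),\qquad \lam_j(u_+)<\Lam<\lam_j(u_-).
\ee
\end{definition}

For $A=Df$, the left-hand side in \eqref{kin} is $-\Lam[u]+[f(u)]$, so this is the kinetic relation of \cite{BCL}. No smallness of $\Psi_j$ is required. The proof of Proposition~\ref{curves} shows that there are no weak $j$-shocks if $l_j\cdot\Psi_j<-1/2$.

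A map $u:[0,T]\to X_\delta$ that is Lipschitz continuous for the $L^1$ distance has locally bounded variation in $(t,x)$. Outside an $\mathcal H^1$-null set, every point is then a point of approximate continuity or of approximate jump \cite[Section 3.7]{AFP}.

\begin{definition}\label{defsol}
Such a map is an \emph{admissible solution} if
\begin{enumerate}
\item[(a)] the measure $\del_tu+A(u)\del_xu$ vanishes on the set of points of approximate continuity, and
\item[(b)] $\mathcal H^1$-almost every approximate jump is an admissible discontinuity.
\end{enumerate}
\end{definition}

We use the same definition for the model \eqref{pair}--\eqref{pairshocks}.

\begin{definition}
A \emph{Lipschitz Riemann semigroup} is a semigroup $\Scal_t$, acting on a set containing some $X_\delta$, such that
$$
\|\Scal_tu-\Scal_sv\|\le L\,(\|u-v\|+|t-s|).
$$
For step functions $u\in X_\delta$ and small $t$, we require that $\Scal_tu$ be obtained by piecing together the solutions of the Riemann problems.
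\end{definition}

For such a semigroup and every Lipschitz curve $w:[0,T]\to X_\delta$, one has \cite[Theorem 2.9]{B}
\be\label{error}
\|w(T)-\Scal_Tw(0)\|\le L\int_0^T\liminf_{h\to0+}\frac{\|w(t+h)-\Scal_hw(t)\|}{h}\,dt .
\ee

\begin{theorem}[Initial value problem with a kinetic relation]\label{main}
A regular kinetic function admits a Lipschitz Riemann semigroup if and only if it is cubic.

If it is cubic, there are $0<\delta_0<\delta_1$ and $L$ with the following properties. Every $u_0\in X_{\delta_0}$ generates a global admissible solution $u(t)=\Scal_tu_0$ with values in $X_{\delta_1}$. On any time interval, this is the only admissible solution with data $u_0$ and values in $X_{\delta_1}$. For $a+\lh t<b-\lh t$,
\be\label{local}
\int_{a+\lh t}^{b-\lh t}|\Scal_tu_0-\Scal_tv_0|\,dx\le L\int_a^b|u_0-v_0|\,dx .
\ee
\end{theorem}

The proof occupies Sections \ref{secstab} to \ref{secnec}. We first describe the shock curves, without assuming that the kinetic function is cubic.

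\begin{proposition}[Shock curves]\label{curves}
For a genuinely nonlinear field, the weak shocks \eqref{kin} with $u_-=u$ are exactly those with $\sigma=\lam_j(u_+)-\lam_j(u)<0$ and
\be\label{HL}
\aligned
u_+&=H_j(\sigma,u)=R_j(\sigma,u)+\sigma^2b_j(\sigma,u),\\
\Lam&=\Lam_j(\sigma,u)=\lam_j(u)+\sigma\,\vartheta_j(\sigma,u).
\endaligned
\ee
Here $b_j,\vartheta_j$ are $C^1$ and $H_j,\Lam_j$ are $C^{1,1}$ up to $\sigma=0$. At $\sigma=0$, one has $0<\vartheta_j<1$ and
\be\label{limit}
(A-\lam_j)\,b_j+(\tfrac12-\vartheta_j)\,r_j=\vartheta_j^2\,\Psi_j,\qquad\nabla\lam_j\cdot b_j=0 .
\ee
In particular, $\Psi_j(u)=0$ if and only if $b_j(0,u)=0$ and $\vartheta_j(0,u)=1/2$.
\end{proposition}

\begin{proof}
We drop the index $j$. By Taylor's formula, $\psi=\Phi/z^2$ is $C^1$ and $z\psi$ is $C^2$. Hence $|\nabla^2\psi|\le C/|z|$.

Insert \eqref{HL}, with unknowns $(b,\vartheta)$, into the kinetic relation and into the equation $\lam(u_+)=\lam(u)+\sigma$. Divide both by $\sigma^2$. The result is a $C^1$ system, whose only non-smooth term is $\vartheta^2\psi(u,\vartheta\sigma)$. Differentiating $Ar=\lam r$ along $r$ gives
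$$
(A-\lam)\,Dr\,r+(DA\,r)\,r=r,
$$
and therefore the system reduces to \eqref{limit} at $\sigma=0$.

The $l$-component of \eqref{limit} is $\frac12-\vartheta-\vartheta^2\,l\cdot\Psi=0$. By \eqref{kin0}, it has exactly one root in $[0,1]$, which is simple and interior. (It has none if $l\cdot\Psi<-1/2$.) The other equations then determine $b$, and the Jacobian in $(b,\vartheta)$ is invertible. The implicit function theorem gives a $C^1$ solution. Its second derivatives are $O(1/|\sigma|)$, so $\sigma^2b$ and $\sigma\vartheta$ are $C^{1,1}$.

Conversely, a weak shock satisfies $(A(u)-\lam(u))(u_+-u)=O(|u_+-u|^2)$. Thus $u_+-u=\sigma r+O(\sigma^2)$, and the shock has the form \eqref{HL} with $b$ bounded and $\vartheta\in(0,1)$. By compactness, $(b,\vartheta)$ is close to the solution of \eqref{limit}, so it is the solution found above.
\end{proof}

Define the wave curve $\Gamma_j(\sigma,u)$ to be $R_j(\sigma,u)$ if the field is genuinely nonlinear and $\sigma\ge0$, and $H_j(\sigma,u)$ otherwise. These maps are $C^{1,1}$. By the inverse function theorem, the Riemann problem has a unique solution made of weak rarefactions and admissible discontinuities, and its wave parameters are $C^{1,1}$ functions of the data.

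\section{Stability for cubic kinetic functions}\label{secstab}

In this section and the next one, the kinetic function is cubic. For a genuinely nonlinear field and $\sigma>0$, we \emph{define} $H_j(\sigma,\cdot)$ as the inverse of $H_j(-\sigma,\cdot)$, and we set $\Lam_j(\sigma,u)=\Lam_j(-\sigma,H_j(\sigma,u))$. Then, for all fields and all $\sigma$,
\be\label{sym}
H_j(-\sigma,H_j(\sigma,u))=u,\qquad \Lam_j(-\sigma,H_j(\sigma,u))=\Lam_j(\sigma,u).
\ee

\begin{lemma}\label{three}
For a genuinely nonlinear field, the extended maps are $C^{1,1}$, with $H_j-R_j=O(\sigma^3)$ and $\del_\sigma\Lam_j=\frac12+O(\sigma)$. The functions
$$
\aligned
G_1&=H_j(\sigma,H_j(q,u))-H_j(q+\sigma,u),\\
G_2&=(q+\sigma)\Lam_j(q+\sigma,u)-q\,\Lam_j(q,u)-\sigma\Lam_j(\sigma,H_j(q,u))
\endaligned
$$
are $O(|q\sigma(q+\sigma)|)$. For a linearly degenerate field, they vanish.
\end{lemma}

\begin{proof}
The last claim is clear. In the genuinely nonlinear case, $b_j$ and $\vartheta_j-\frac12$ vanish at $\sigma=0$. For $\sigma>0$ we have
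$$
H_j=R_j\big(\sigma,u-\sigma^2b_j(-\sigma,H_j)\big),\qquad \Lam_j=\lam_j(u)+\sigma\big(1-\vartheta_j(-\sigma,H_j)\big).
$$
So the first derivatives match at $\sigma=0$, and the first claims follow. Moreover, for both signs of $\sigma$, the first derivatives of $H_j-R_j$ and of $\sigma(\Lam_j-\lam_j(u)-\sigma/2)$ are $O(\sigma^2)$.

Now $R_j$ is a flow and $\lam_j(H_j(q,u))=\lam_j(u)+q$. Hence the gradients of $G_1,G_2$ in $(q,\sigma)$ are $O((|q|+|\sigma|)^2)$. Both functions vanish on the lines $q=0$ and $\sigma=0$ and, by \eqref{sym}, on the line $q+\sigma=0$. Integrate from the nearest of these lines. The bound follows because the two largest of $|q|,|\sigma|,|q+\sigma|$ are comparable to $|q|+|\sigma|$.
\end{proof}

\subsection*{Front tracking}
We use a variant of the scheme in \cite[Chapter 7]{B}. Fix $\eps>0$ and an integer $g_*\ge 1$ with $2^{-g_*}\le\eps$.

A \emph{physical} $j$-front joins $u$ to $\Gamma_j(\sigma,u)$, with a speed within $\min(\eps,|\sigma|/8)$ of $\Lam_j(\sigma,u)$. This tolerance is used to ensure that only two fronts meet at a time. Adjacent rarefaction fronts of the same family diverge. A \emph{non-physical} front has an arbitrary jump, of size $|\sigma|$, and speed $\lh-1$. It is counted in the family $n+1$.

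We start from a step function in $X_{\delta_2}$, with $\delta_2$ small. We solve the Riemann problems and split the rarefactions into fronts of strength at most $\eps$. These fronts have \emph{generation} $1$. When two fronts meet, we proceed as follows.
\begin{itemize}
\item If both are physical and of generation less than $g_*$, we solve the Riemann problem. An outgoing wave in an incoming family is kept as a single front. Other rarefactions are split as before.
\item Otherwise, the physical fronts keep their parameters, which are added if the families coincide. They are arranged by increasing family, starting from the left state. The remaining jump is carried by one non-physical front.
\end{itemize}
A front that continues an incoming one keeps its generation (the smaller one, if two fronts merge). Every other outgoing front has the larger incoming generation plus one.

Let $\sigma',\sigma''$ be the incoming parameters. In each family, the outgoing parameter differs from the sum of the incoming ones by $O(|\sigma'||\sigma''|)$. For physical fronts, this holds because the difference is controlled by a $C^{1,1}$ function that vanishes when $\sigma'=0$ or $\sigma''=0$. When a non-physical front comes in, it holds because $\Gamma_j(\sigma'',\cdot)-\mathrm{Id}$ has Lipschitz constant $O(|\sigma''|)$.

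Give a front $\alpha$ of generation $g_\alpha$ and family $k_\alpha$ the weight $m_\alpha=2^{g_\alpha}|\sigma_\alpha|$. Set
$$
V=\sum_\alpha m_\alpha,\qquad Q=\sum_{x_\alpha<x_\beta,\ k_\alpha\ge k_\beta}m_\alpha m_\beta .
$$
Since $\max(g_\alpha,g_\beta)+1\le g_\alpha+g_\beta$, an interaction of $\alpha$ and $\beta$ gives, as long as $V$ is small,
\be\label{glimm}
\Delta V\le Cm_\alpha m_\beta,\qquad \Delta Q\le-(1-CV)\,m_\alpha m_\beta\le-\tfrac12m_\alpha m_\beta .
\ee
Thus $V+C_0Q$ decreases for a large constant $C_0$, and $V\le C\,TV(u(0))$. We record three consequences.

\emph{The number of interactions is finite.} Two fronts meet at most once, each interaction creates finitely many fronts, and fronts of generation $g$ are created by fronts of lower generation. No generation exceeds $g_*+1$.

\emph{The non-physical fronts have total strength at most $\eps$.} They all have generation $g_*+1$, so this strength is at most $2^{-g_*}V$.

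\emph{Rarefaction fronts have strength at most $C\eps$.} Such a front $\alpha$ is born with strength at most $\eps$. It weakens when it meets a shock of its own family, and it grows by at most a factor $1+C|\sigma_\beta|$ when it crosses a front $\beta$. Let $V_\alpha$ be the total weight of the fronts of other families that approach it. By \eqref{glimm}, $\sigma_\alpha\exp(C_1(V_\alpha+C_0Q))$ does not increase if $C_1$ is large.

We call the resulting functions, and their translates forward in time, \emph{$\eps$-approximations}.

\begin{proposition}[$L^1$ estimate]\label{L1}
If $\delta_2$ is small, any two $\eps$-approximations satisfy
$$
\int_{a+\lh t}^{b-\lh t}|u(t)-v(t)|\,dx\le L\int_a^b|u(0)-v(0)|\,dx+C\eps t .
$$
\end{proposition}

\begin{proof}
We follow the strategy of \cite{BLY}. After an arbitrarily small translation, we may assume that fronts of $u$ and $v$ coincide only at isolated times. At each point, define $q=(q_1,\dots,q_n)$ and the speeds $s_i$ by
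$$
u_0=u,\qquad u_i=H_i(q_i,u_{i-1}),\qquad u_n=v,\qquad s_i=\Lam_i(q_i,u_{i-1}).
$$
These are $C^{1,1}$ functions of $(u,v)$, and $|q|$ is comparable to $|u-v|$.

Let $B_i(x)$ be the total strength of the following physical fronts:
\begin{itemize}
\item those of $u$ and $v$ with family $k>i$ to the left of $x$, or with family $k<i$ to the right of $x$;
\item if the field $i$ is genuinely nonlinear and $q_i(x)\ge0$, the $i$-fronts of $v$ to the left of $x$ and of $u$ to the right of $x$;
\item if the field $i$ is genuinely nonlinear and $q_i(x)<0$, the $i$-fronts of $u$ to the left of $x$ and of $v$ to the right of $x$.
\end{itemize}
Set
$$
W_i=1+M_1B_i+M_2(Q(u)+Q(v)),\qquad \mathcal L(t)=\sum_i\int_{a+\lh t}^{b-\lh t}|q_i|\,W_i\,dx .
$$
We choose $M_1$ below and take $M_2=CM_1$, so that by \eqref{glimm} the weights do not increase at interactions. We then take $\delta_2$ so small that $W_i\le2$ and $M_1(|q|+|\sigma_\alpha|)\le1$. The constants in the next four steps do not depend on $M_1$.

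Between interactions, $|s_i|<\lh$ gives $\mathcal L'\le\sum_\alpha\sum_iE_{\alpha,i}$. The sum runs over the fronts inside the interval, and
$$
E_{\alpha,i}=W_i^+|q_i^+|\,(s_i^+-\dot x_\alpha)-W_i^-|q_i^-|\,(s_i^--\dot x_\alpha).
$$
At a non-physical front, $E_{\alpha,i}=O(|\sigma_\alpha|)$. Indeed, either $W_i^+=W_i^-$, or $q_i$ changes sign and $q_i^\pm=O(|\sigma_\alpha|)$. It therefore suffices to prove that, at every physical front,
\be\label{goal}
\sum_iE_{\alpha,i}\le C\eps\,|\sigma_\alpha| .
\ee

Consider a $k$-front of $v$ with parameter $\sigma$, and drop the index $\alpha$. Put
$$
\pi=q_k^-(q_k^-+\sigma),\qquad \tilde q=\sum_{i\ne k}|q_i^-|,\qquad \omega=|\pi|+\tilde q+\eps ,
$$
with the convention that $\pi=0$ if the field $k$ is linearly degenerate.

\emph{Step 1: jump estimates.} Let $F_0$ be $q^+-q^-$, with $\sigma$ subtracted from its $k$-th component. Let
$$
F_i=q_i^+(s_i^+-\dot x)-q_i^-(s_i^--\dot x),\qquad 1\le i\le n .
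$$
We claim that
\be\label{F}
|F_0|+\sum_i|F_i|\le C|\sigma|\,\omega .
\ee
Replacing $v^+$ by $H_k(\sigma,v^-)$ and $\dot x$ by $\Lam_k(\sigma,v^-)$ changes these quantities by $O(\eps|\sigma|)$. They then become $C^{1,1}$ functions of $(q^-,\sigma)$ that vanish for $\sigma=0$. Setting $q_i^-=0$ for $i\ne k$ thus changes them by $O(|\sigma|\tilde q)$. After this second reduction they are $O(|G_1|+|G_2|)$, and Lemma~\ref{three} gives \eqref{F}.

\emph{Step 2: the families $i\ne k$.} Here $s_i^\pm-\dot x$ have the sign of $i-k$ and are bounded away from zero. Suppose that the field $i$ is linearly degenerate, or that $q_i$ keeps its sign. Then $W_i^+-W_i^-=M_1|\sigma|\sgn(k-i)$, and for some $c>0$
\be\label{trans}
E_i\le-cM_1|\sigma||q_i^-|+C|\sigma|\omega .
\ee
If $q_i$ changes sign, then $|q_i^\pm|\le|F_0|$, and \eqref{trans} holds again.

\emph{Step 3: a linearly degenerate family $k$.} The weight $W_k$ does not jump. The speed $s_k=\lam_k(u_{k-1})$ depends only on $u$ and on the $q_i$ with $i\ne k$, so $|s_k^+-s_k^-|\le C|F_0|$. Also $|s_k^--\dot x|\le C\omega$. Hence $E_k\le C|\sigma|\omega$.

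\emph{Step 4: a genuinely nonlinear family $k$.} By \eqref{sym}, $s_k^-=\Lam_k(-q_k^-,u_k^-)$, and $u_k^-=v^-+O(\tilde q)$. Therefore
$$
s_k^--\dot x=-c_*\,(q_k^-+\sigma)+O(\tilde q+\eps),\qquad c_*\in[\tfrac14,1].
$$
Put $D=W_k^+\sgn q_k^+-W_k^-\sgn q_k^-$, where $\sgn0=1$. If $q_k^\pm$ have the same sign, then $D=M_1|\sigma|$. Otherwise $2\le|D|\le4$ and $|q_k^-|\le C|\sigma|$. In both cases $|Dq_k^-|\le C|\sigma|$, so that
$$
E_k=D\,q_k^-(s_k^--\dot x)+O(|F_k|)=-c_*D\pi+O(|\sigma|\omega).
$$
We claim that either $D\pi\ge M_1|\sigma||\pi|$ or $|\pi|\le C|\sigma|\omega$. If $q_k^+$ and $q_k^-+\sigma$ have different signs, then $|q_k^-+\sigma|\le|F_0|$, and the second alternative holds. If they have the same sign, there are three cases.
\begin{itemize}
\item If $q_k^\pm$ have the same sign, then $\pi\ge0$ and $D=M_1|\sigma|$.
\item If they have different signs and $\sigma<0$, then $\pi\le0$ and $D\le-2$.
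\item If they have different signs and $\sigma>0$, then $|\pi|\le\sigma^2\le C\eps|\sigma|$.
\end{itemize}
This proves the claim. Either alternative gives $E_k\le-\frac14M_1|\sigma||\pi|+C|\sigma|\omega$.

Summing the estimates of Steps 2 to 4, we obtain
$$
\sum_iE_i\le-cM_1|\sigma|(|\pi|+\tilde q)+C|\sigma|\omega .
$$
This yields \eqref{goal} when $M_1$ is large.

Finally, consider a front of $u$. By \eqref{sym}, exchanging $u$ and $v$ replaces $q$ by $-q$ and reverses the order of composition of the curves $H_i$. It preserves $s_i$ and $|q_i|W_i$. The order of composition played no role above, so \eqref{goal} holds again.
\end{proof}

Now approximate $u_0\in X_{\delta_2}$ uniformly by step functions in $X_{\delta_2}$, without increasing the total variation. By Proposition~\ref{L1}, the approximations converge in $L^1_{loc}$ as $\eps\to0$ to a limit $\Scal_tu_0$, independent of all choices. The limit is Lipschitz continuous in time, satisfies \eqref{local}, and maps $X_\delta$ into $X_{C\delta}$ for $\delta\le\delta_2$.

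Applying the proposition to translates in time gives $\Scal_t\Scal_su_0=\Scal_{t+s}u_0$ whenever $\Scal_su_0\in X_{\delta_2}$. For Riemann data there are no interactions, so the limit is the Riemann solution. By \eqref{local}, step data are treated correctly as well. With $\delta_1=\delta_2/C$ and $\delta_0=\delta_1/C$, we have constructed a Lipschitz Riemann semigroup on $\bigcup_t\Scal_t(X_{\delta_1})$.

\section{Admissibility and uniqueness}

Let $u:[0,T]\to X_{\delta_1}$ be Lipschitz continuous in $L^1$, and let $\mu_t=|\del_xu(t)|$. A null set of times carries no mass of $Du$. For almost every $\tau$, each point $(\tau,y)$ is a point of approximate continuity or of approximate jump.

The rescaled functions $u(\tau+hs,y+hx)$ are uniformly Lipschitz continuous in $s$. At such a point they therefore converge in $L^1_{loc}$ \emph{for every} $s$, as $h\to0$. The limit is a constant or a single jump of finite speed, with states $u(\tau,y\pm)$. We call these times $\tau$ \emph{regular}.

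For an open interval $I=(a,b)$, possibly unbounded, we write
$$
I_t=(a+\lh(t-\tau),\,b-\lh(t-\tau)),\qquad D_h=\{\tau<t<\tau+h,\ x\in I_t\}.
$$
We let $\bar u$ be a value of $u(\tau)$ on $I$, and we set $\mathcal R\,w=\del_tw+A(\bar u)\del_xw$.

\begin{lemma}\label{localS}
For any $\tau$, the function $\tilde u(t)=\Scal_{t-\tau}u(\tau)$ has the following properties.
\begin{enumerate}
\item[(i)] For each $y$, the functions $\tilde u(\tau+h,y+hx)$ converge in $L^1_{loc}$ to the Riemann solution with data $u(\tau,y\pm)$, taken at time $1$.
\item[(ii)] $|\mathcal R\tilde u|(D_h)\le Ch\,\mu_\tau(I)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) follows from \eqref{local}, by comparison with the Riemann data.

For (ii), the estimate \eqref{local} allows us to replace $u(\tau)$ outside $I$ by its limits at the endpoints. The approximations then have variation $O(\mu_\tau(I))$ and stay within $O(\mu_\tau(I)+\eps)$ of $\bar u$. Each physical front satisfies
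$$
|(A(\bar u)-\dot x)[u]|\le C(\mu_\tau(I)+\eps)\,|[u]| .
$$
Summing over the fronts and letting $\eps\to0$ gives (ii).
\end{proof}

We will also use the following elementary fact. For each $\eta>0$, one can remove finitely many points from $\RR$ so that the remaining intervals satisfy $\mu_\tau(I)\le\eta$. Then
\be\label{partition}
\sum_I\mu_\tau(I)^2\le\eta\,\delta_1 .
\ee

\begin{proof}[Proof that $u(t)=\Scal_tu_0$ is admissible]
At a jump point at a regular time, Lemma~\ref{localS}(i) shows that the Riemann solution is a single discontinuity, with the speed of the jump. This is condition (b).

For almost every $\tau$, the quotients $(u(\tau+h)-u(\tau))/h$ converge weak-$*$ to a measure $m_\tau$, and $\del_tu=m_t\otimes dt$. Lemma~\ref{localS}(ii) gives
$$
|m_\tau+A(\bar u)\del_xu(\tau)|(I)\le C\mu_\tau(I)^2 .
$$
Let $\nu_\tau$ be the restriction of $m_\tau+A(u(\tau))\del_xu(\tau)$ to the continuity points of $u(\tau)$. Then $|\nu_\tau|(I)\le C\mu_\tau(I)^2$ for every $I$. So $\nu_\tau$ has no atoms, and it vanishes by \eqref{partition}. This is condition (a).
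\end{proof}

\begin{proof}[Proof of uniqueness]
We adapt the argument of \cite{BDL}. Let $u$ be any admissible solution with values in $X_{\delta_1}$. Let $\tau$ be a regular time at which all jumps are admissible. Assume also that $\tau$ is a Lebesgue point of $t\mapsto\mu_t(I')$ for every open interval $I'$ with rational or infinite endpoints. Almost every time has these properties. By \eqref{error}, it suffices to show that
$$
\|u(\tau+h)-\tilde u(\tau+h)\|=o(h).
$$

Take a partition as in \eqref{partition}. At a partition point $y$, the rescalings of $u$ and $\tilde u$ converge to the same Riemann solution. Hence the interval $|x-y|\le\lh h$ contributes $o(h)$. Lower semicontinuity of the variation also gives
\be\label{lsc}
\liminf_{t\downarrow\tau}\mu_t\big(\{|x-y|<\lh(t-\tau)\}\big)\ge\mu_\tau(\{y\}).
\ee

Let $I=(a,b)$ be one of the remaining intervals. Diagonalizing $A(\bar u)$ and integrating along characteristics, we find
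$$
\int_{I_{\tau+h}}|u-\tilde u|(\tau+h,x)\,dx\le C\,|\mathcal Ru|(D_h)+C\,|\mathcal R\tilde u|(D_h).
$$
Admissible discontinuities satisfy $(A(u_-)-\Lam)[u]=O(|[u]|^2)$. Together with condition (a), this gives
$$
|\mathcal Ru|(D_h)\le C\int_\tau^{\tau+h}\sup_{I_t}|u(t)-\bar u|\ \mu_t(I_t)\,dt .
$$
By $L^1$ continuity, the supremum is at most $\mu_t(I_t)+\mu_\tau(I)+o(1)$. By \eqref{lsc}, for any $I'$ as above containing the closure of $I$,
$$
\mu_t(I_t)\le\mu_t(I')-\mu_\tau(\{a,b\})+o(1).
$$
We use the Lebesgue point property and then shrink $I'$. This gives
$$
\limsup_{h\to0}h^{-1}|\mathcal Ru|(D_h)\le C\mu_\tau(I)^2 .
$$
With Lemma~\ref{localS}(ii) and \eqref{partition}, we conclude that
$$
\limsup_{h\to0}h^{-1}\|u(\tau+h)-\tilde u(\tau+h)\|\le C\eta .
$$
Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{Necessity of the cubic order}\label{secnec}

The remaining arguments rest on one observation. Suppose that a line of speed $s$ meets a fixed line of speed $s_0$ and leaves with speed $s'$. If the incoming line is displaced in $x$ by $\xi$, then
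\be\label{shift}
\text{the meeting time changes by }\frac{-\xi}{s-s_0},\qquad\text{and the outgoing line moves by }\frac{s'-s_0}{s-s_0}\,\xi .
\ee

\begin{proof}[End of the proof of Theorem~\ref{main}]
Suppose that a Lipschitz Riemann semigroup exists, and that $\Psi_j(u_*)\ne0$ for some $u_*$ with $|u_*|<\delta$. Let $b$ and $\vartheta$ be the values of $b_j$ and $\vartheta_j$ at $(0,u_*)$. Let $\Pi_i$ be the spectral projections of $A(u_*)$, and put $\theta=\max(\vartheta,1-\vartheta)$. By \eqref{limit}, either $\theta>1/2$, or $\theta=1/2$ and $\Pi_ib\ne0$ for some $i\ne j$.

\emph{A scalar pattern.} Consider decreasing step functions $y$ that vanish at $-\infty$, whose jumps move with speed $(1-\vartheta)y_-+\vartheta y_+$ and merge when they meet. Two adjacent jumps of equal size $a$ approach each other at rate $a$. By \eqref{shift}, their merging multiplies a displacement of the left one by $1-\vartheta$, and a displacement of the right one by $\vartheta$.

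Fix an integer $K$. Take a jump of size $1$, and place jumps of sizes $1,2,\dots,2^{K-1}$ on the side for which its factor is $\theta$. Place them so far apart that it absorbs them one at a time, before some time $T_0$. Displace the first jump by a small fixed $\xi\ne0$. The final jump is then displaced by $\theta^K\xi$. The time at which the jump of size $2^k$ is absorbed changes by $\pm(\theta/2)^k\xi$, with a sign independent of $k$.

\emph{An approximate solution.} Let $\eta\to0$. The symbols $O(\cdot)$ may now depend on $K$ and on the pattern. Starting from the left state $u_*$, replace each initial jump of size $a$ by the exact $j$-shock with parameter $-\eta a$. Let these fronts follow the scalar pattern in the variables $(\eta t,\,x-\lam_j(u_*)t)$.

When two fronts of size $a$ merge, emit for each $i\ne j$ a front with jump $-2(\eta a)^2\Pi_ib$ and speed $\lam_i(u_*)$. The merged front carries the rest of the total jump. At all other crossings the jump vectors are unchanged. This defines a step function $w^\xi(t)\in X_\delta$, and likewise $w^0(t)$ for the undisplaced pattern.

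For $\sigma',\sigma''=O(\eta)$ and $u=u_*+O(\eta)$, formula \eqref{HL} gives
$$
H_j(\sigma'',H_j(\sigma',u))=H_j(\sigma'+\sigma'',u)-2\sigma'\sigma''b+O(\eta^3).
$$
We argue by induction on the mergings, absorbing the component $\Pi_jb$ into the parameter. Each $j$-front of size $a$ then has
\begin{itemize}
\item left state $u=R_j(\eta y_-,u_*)+O(\eta^2)$,
\item jump $H_j(\sigma,u)-u+O(\eta^3)$, for some $\sigma=-\eta a+O(\eta^2)$,
\item speed $\Lam_j(\sigma,u)+O(\eta^2)$.
\end{itemize}
Each emitted front has size $O(\eta^2)$, and its direction and speed are correct up to $O(\eta)$. The integrand in \eqref{error} is therefore $O(\eta^3)$. At time $T=T_0/\eta$ we obtain
\be\label{upper}
\|w^\xi(T)-w^0(T)\|\le L\,\eta\,|\xi|\,|r_j(u_*)|+O(\eta^2).
\ee

\emph{The contradiction.} The projection $\Pi_j$ annihilates the emitted jumps, so
$$
\|\Pi_j(w^\xi-w^0)(T)\|=(2\theta)^K\eta\,|\xi|\,|r_j(u_*)|+O(\eta^2).
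$$
If $\theta>1/2$, this contradicts \eqref{upper} for large $K$.

If $\theta=1/2$, the $i$-front of size $2\cdot4^k\eta^2|\Pi_ib|$ is displaced by $\pm(\lam_i-\lam_j)4^{-k}\xi/\eta+O(1)$. The jumps of these $K$ fronts all have the same direction, and their displacements all have the same sign. Thus
$$
\|\Pi_i(w^\xi-w^0)(T)\|=2K\,|\lam_i-\lam_j|(u_*)\,|\Pi_ib|\,\eta\,|\xi|+O(\eta^2),
$$
which again contradicts \eqref{upper} for large $K$.
\end{proof}

\section{Non-uniqueness below the cubic order}

\begin{theorem}[Ill-posedness for subcubic kinetic functions]\label{counter}
Consider the system \eqref{pair}--\eqref{pairshocks} with $2\le p<3$ and $0<\kappa\le1/8$. Let $\delta,T>0$.
\begin{enumerate}
\item[(i)] The ratio $\|u(T)-\tilde u(T)\|/\|u(0)-\tilde u(0)\|$ is unbounded over pairs of admissible solutions with values in $X_\delta$.
\item[(ii)] If $p<1+\sqrt2$, in particular if $p=2$, there is a continuum of distinct admissible solutions $[0,T]\to X_\delta$ with the same initial data.
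\end{enumerate}
\end{theorem}

By scaling, it suffices to construct the solutions for some $T>0$, which in (i) may depend on the pair. Put $\gamma=p-2\in[0,1)$. We follow one 1-shock, called the \emph{tagged} shock, and record how a displacement $\xi$ of its line is transformed.

\begin{lemma}\label{cycle}
Assume that all states are small.
\begin{enumerate}
\item[(a)] Let the tagged shock have strength $2a$. Let a 1-rarefaction of strength $a$ on its left be centered at a point $(t_0,x_0)$, at horizontal distance $d>0$ to the left of its line. The rarefaction is absorbed before time $t_0+11d/a$, and $\xi$ is multiplied by a factor $K_R\in[2,4]$ depending only on $a$.
\item[(b)] If the tagged shock has strength $a$ and absorbs from the right a 1-shock of strength $\varrho\ge a$, then $\xi$ is multiplied by a factor
$$
K_S\ge\frac a{a+\varrho}\,(1+2\kappa a^\gamma).
$$
\item[(c)] If a 2-shock of strength $\beta$ overtakes a 1-shock, both strengths and the speed of the 2-shock are unchanged. The speed of the 1-shock increases by $\kappa\beta^p$, and $\xi$ is multiplied by a factor $K_X\in[1-2\kappa\beta^p,1]$.
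\end{enumerate}
\end{lemma}

\begin{proof}
(a) Inside the fan, $v=(x-x_0)/(t-t_0)$. The strength $\alpha(t)$ of the tagged shock therefore obeys $(t-t_0)\dot\alpha=-\chi_-(\alpha)$. Its tangent line passes at horizontal distance $(t-t_0)\chi_-(\alpha)$ from the center. Since $\chi_-'+\chi_+'=1$, this distance changes from $d$ to $K_Rd$, where
$$
K_R=\exp\int_a^{2a}\frac{\chi_+'(\alpha)}{\chi_-(\alpha)}\,d\alpha .
$$
We have $\frac12\le\chi_+'\le\frac34$ and $\frac38\alpha\le\chi_-\le\frac12\alpha$. Hence $2\le K_R\le4$, and the exit time is $t_0+K_Rd/\chi_-(a)<t_0+11d/a$.

(b) By \eqref{shift},
$$
K_S=\frac{\chi_+(a+\varrho)-\chi_+(\varrho)}{\chi_+(a)+\chi_-(\varrho)} .
$$
The numerator is at least $a/2+\kappa a^{p-1}$, since $a\mapsto a^{p-1}$ is superadditive. The denominator is at most $(a+\varrho)/2$, since $\varrho\ge a$.

(c) The jump of $v$ across a 2-shock does not depend on $v$. The claim follows from \eqref{pairshocks} and \eqref{shift}.
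\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}(i)]
Take $w\equiv0$ and a tagged shock of strength $2a$. Place $M$ rarefaction jumps of size $a$ on its left, and $M$ shocks of size $a$ on its right. Choose their positions successively, each so far away that the waves are absorbed one at a time, with rarefactions and shocks alternating. A small displacement of the tagged shock does not change this order.

At the end, a single shock of strength $2a$ remains. By Lemma~\ref{cycle}, its displacement has been multiplied by at least $(1+2\kappa a^\gamma)^M$. We may take $M=\lfloor\delta/(8a)\rfloor$. This factor tends to infinity as $a\to0$, because $\gamma<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}(ii)]
We arrange infinitely many cycles accumulating at $t=0$. The rarefaction of each cycle is created next to the tagged shock by the merging of two 2-shocks.

The condition $p<1+\sqrt2$ means that $p\gamma<1$. Choose $\nu>1$ with $\nu p\gamma<1$, and set
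$$
\beta_k=k^{-\nu},\qquad a_k=\kappa(2^p-2)\beta_k^p,\qquad \varrho_k=2a_{k-1}-a_k,\qquad d_k=a_k\beta_k/100,
$$
$$
t_k=\sum_{l>k}\beta_l,\qquad v_k=2\kappa\sum_{l>k}\beta_l^p,\qquad w_k=2t_k .
$$
Fix $k_0$ large, and let $T=t_{k_0-1}$. For $k\ge k_0$, \emph{stage $k$} is the interval $[t_k,t_{k-1}]$, of length $\beta_k$. All speeds of the first family below are bounded by a number $\eta$ that tends to zero as $k_0\to\infty$.

\emph{Step 1: the reference shock.} We prescribe a curve $X(t)$. At time $t_k$ it carries a 1-shock from $(v_k,w_k)$ to $(v_k-2a_k,w_k)$. Stage $k$ consists of four events.
\begin{enumerate}
\item Two 2-shocks of strength $\beta_k$ merge at the point $Z_k=(t_k,X(t_k)-d_k)$. Together they join $(v_{k-1},w_{k-1})$ to $(v_k,w_k)$. The outcome is a 2-shock of strength $2\beta_k$ and, behind it, a centered 1-rarefaction of strength $\kappa(2\beta_k)^p-2\kappa\beta_k^p=a_k$.
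\item The merged 2-shock overtakes the tagged shock. The values of $v$ on the two sides of the latter become $v_{k-1}\pm a_k$.
\item The tagged shock absorbs the rarefaction. By Lemma~\ref{cycle}(a),(c), this is complete before time $t_k+\beta_k/4$.
\item At time $t_k+\beta_k/2$ it absorbs a 1-shock of strength $\varrho_k$ from the right, called the $k$-th \emph{supply shock}. Its states become $(v_{k-1},w_{k-1})$ and $(v_{k-1}-2a_{k-1},w_{k-1})$, as required at time $t_{k-1}$.
\end{enumerate}
These rules determine $\dot X$ on each stage, independently of $X(t_k)$. We put $X(t)=\int_0^t\dot X$.

\emph{Step 2: the 2-shocks.} Extend the two incoming 2-shocks backward from $Z_k$, and the merged one forward, as straight lines. Call them group $k$. At time $t_k$, group $k+1$ lies at least $\beta_{k+1}/2$ to the right of group $k$. The speeds in the two groups differ by at most $2\beta_k+2\beta_{k+1}\le6\beta_{k+1}$. Since $T<1/12$, distinct groups do not meet during $[0,T]$.

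For $t<t_k$, group $k$ lies in the region
\be\label{left}
x\le X(t)-d_k-(t_k-t)/2 .
\ee
For $l>k$, the fan of stage $l$ exists only for $t\le t_l+\beta_l/4$, and it stays within $d_l+2\eta\beta_l$ of $X(t)$. So the incoming 2-shocks meet no 1-wave.

\emph{Step 3: the supply shocks.} Let $G(t,x)$ be the sum of $\kappa(2\beta_l)^p$ over the merged 2-shocks to the right of $(t,x)$. Trace the $k$-th supply shock backward from its absorption point to $t=0$, with speed
$$
G-\sum_{l>k}\varrho_l-\chi_-(\varrho_k).
$$
This defines a Lipschitz curve, which crosses the 2-shocks transversally. To the right of $X$, define $v$ as $G$ minus the strengths of the supply shocks that are to the left or already absorbed. This agrees with Step 1, because
$$
\sum_{l>k}\big(\kappa(2\beta_l)^p-\varrho_l\big)=v_k-2a_k .
$$

There are no unplanned collisions. Between the absorptions of the supply shocks $k+1$ and $k$, the left neighbor of the supply shock $k$ is the tagged shock. Before that, it is the supply shock $k+1$. In both cases, at a common point the left neighbor would have the larger speed. So the two curves cannot meet when traced backward in time.

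\emph{Step 4: the reference solution.} We have defined a function $u^0$ on $[0,T]$. Its supremum and total variation are $O(T)$, so it takes values in $X_\delta$ if $k_0$ is large. It is Lipschitz continuous in $L^1$, since all speeds are bounded.

Locally in $t>0$, it is the sum of two parts. One has finitely many Lipschitz shock curves and fans. The other is a series of jumps along the merged 2-shocks, which converges in the BV norm. Hence $Du^0$ consists of the listed jumps and of an absolutely continuous part in the fans. By Lemma~\ref{cycle}(c), all the jumps are of the form \eqref{pairshocks}. Thus $u^0$ is admissible.

\emph{Step 5: displaced solutions.} We keep the 2-shocks, the points $Z_k$, and the supply shocks, and we move only the tagged shock. Let $K_k=K_XK_RK_S$ be the factor associated with stage $k$. We have $\kappa(2\beta_k)^p\le2a_k$ and $a_k+\varrho_k=2a_{k-1}$. So Lemma~\ref{cycle} gives, for $k_0$ large,
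$$
\frac{a_{k-1}}{a_k}K_k\ge(1-4a_k)(1+2\kappa a_k^\gamma)\ge\exp(\kappa a_k^\gamma).
$$
Given $\xi\le0$, define $\xi_{k_0-1}=\xi$ and $\xi_k=\xi_{k-1}/K_k$. Then
$$
|\xi_k|\le|\xi|\,\frac{a_{k_0-1}}{a_k}\,\exp\Big(-\kappa\sum_{l=k_0}^ka_l^\gamma\Big).
$$
The sum grows like $k^{1-\nu p\gamma}$, so $\xi_k$ decays faster than any power of $k$. Since $d_k$ is a constant times a power of $k$, there is $\xi_*>0$ such that $|\xi_k|<d_k$ for all $k$ whenever $-\xi_*<\xi\le0$.

Start the tagged shock at $X(t_k)+\xi_k$ at time $t_k$. We check that it goes through the same four events.

During events (2) and (3), its path is the image of the reference path under the homothety with center $Z_k$ and ratio $1+\xi_k/d_k\in(0,1]$. These events therefore end before time $t_k+\beta_k/4$, with a displacement of at most $4d_k$ to the left.

Prolong the $k$-th supply shock as a straight line. By \eqref{shift}, the tagged shock reaches it with a delay of at most $4d_k/(\frac78a_k)<\beta_k/4$. The prolongation lies to the left of $X$, so it meets no other supply shock.

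Throughout the stage, the tagged shock stays on or to the left of $X$, within a distance $d_k+2\eta\beta_k$. After time $t_k+3\beta_k/4$, its displacement is $\xi_{k-1}$, with $|\xi_{k-1}|<d_{k-1}$. By \eqref{left}, it meets no incoming 2-shock.

The stages therefore fit together, and as in Step 4 they define an admissible solution $u^\xi$. During stage $k$, $u^\xi$ and $u^0$ differ only on an interval of length $O(\beta_k)$. Hence $u^\xi(0)=u^0(0)$. At time $T$, the tagged shock is at $X(T)+\xi$, so these solutions are pairwise distinct.
\end{proof}

\section{Multi-pressure Navier-Stokes system}\label{secMP}

We return to \eqref{NS} near a constant state with $\rho>0$, which now plays the role of the origin. We assume that the constitutive laws are smooth and that, near this state,
\be\label{eos}
T_i>0,\qquad \mu_i\ge0,\qquad\mu>0,\qquad P_\tau<0,\qquad P_{\tau\tau}>0 .
\ee
In the variables $u=(\rho,\rho v,\rho s_1,\dots,\rho s_K)$, the inviscid system has the speeds $v\mp c$, where $c^2=-\tau^2P_\tau$. These two fields are genuinely nonlinear. The speed $v$ has multiplicity $K$ and is linearly degenerate, with leaves on which $v$ and $P$ are constant.

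\begin{theorem}[Well-posedness of the multi-pressure model]\label{multi}
Under \eqref{eos}, the weak traveling waves of \eqref{NS} define a smooth cubic kinetic function. Consequently, for data of small total variation near the constant state, the inviscid system with these shocks has a global admissible solution. It is unique and $L^1$ stable in the sense of Theorem~\ref{main}.
\end{theorem}

\begin{proof}
A traveling wave with speed $\Lam=v_-\mp c_-+z$ has constant mass flux $m=\rho_-(\pm c_--z)$. As in \cite[Section 4]{BCL}, its profile satisfies
$$
m\mu\,\tau'=F:=P(\tau,s)-P(\tau_-,s_-)+m^2(\tau-\tau_-),\qquad T_i\,s_i'=m\,\mu_i\,(\tau')^2 .
$$
Along a profile, $s$ therefore solves the regular equation
$$
\frac{ds_i}{d\tau}=\frac{\mu_i}{\mu T_i}\,F(\tau,s),\qquad s(\tau_-)=s_- .
$$
Its solution is smooth in $(\tau,u_-,z)$, and so is $G=F(\tau,s(\tau))/(\tau-\tau_-)$. At $\tau=\tau_-$,
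$$
G=m^2+P_\tau=\rho_-^2(z^2\mp2c_-z).
$$
If in addition $z=0$, then $s$ is stationary to second order, so that $\del_\tau G=P_{\tau\tau}/2>0$. Hence $G$ has a unique nearby zero $\tau_+(u_-,z)$. This zero is smooth in $(u_-,z)$, and $\tau_+-\tau_-=O(z)$.

Let $z<0$. Then $G(\tau_-)$ has the sign of $m$, and $\tau_+-\tau_-$ has the opposite sign. Thus $F<0$ between $\tau_-$ and $\tau_+$, and both zeros of $F$ are simple. The equation $m\mu\tau'=F$ therefore yields a profile from $\tau_-$ to $\tau_+$. At $\tau_+$, the quantity $m^2+P_\tau=(\tau_+-\tau_-)\del_\tau G$ has the sign of $-m$. This is the remaining Lax inequality.

Between the end states $F=O(z^2)$, so $s_+-s_-=O(z^3)$. The jump satisfies \eqref{kin} with
$$
\Phi(u_-,z)=\big(0,\,0,\,m\,(s_+-s_-)\big),
$$
which is smooth and cubic. By Proposition~\ref{curves}, there is only one weak shock for a given left state and speed. So the shocks satisfying \eqref{kin} are exactly the end states of these profiles, and Theorem~\ref{main} applies.
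\end{proof}

\end{document}
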